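\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\tp}{top}
\newcommand{\Rnn}{\mathbb{R}_{\geq 0}}

\begin{document}
\title{Simpler Approximation Algorithms for Inventory Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bosman and Olver that inventory routing and submodular joint replenishment, with $N$ items and $T$ days, can be approximated within a factor $O(\log\log\min(N,T))$. Both problems ask for a schedule of orders that meets every demand on time at the least total cost of ordering and storage.

For inventory routing, one round of sampling replaces iterative rounding: each demand that the sample misses buys a single edge, chosen in advance. For submodular costs, the analysis comes down to one region-growing integral. Both roundings work directly with arbitrary time windows, and both yield deterministic algorithms.
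\end{abstract}

\section{Introduction}

Ordering goods early saves on deliveries but adds to the cost of storage. For a single item, this trade-off is the lot size model of Wagner and Whitin~\cite{WW}. When several items share a setup cost, it becomes the \emph{joint replenishment problem}, which is NP-hard~\cite{AJR} and has a $1.791$-approximation~\cite{BBC}.

Two richer cost structures have proved harder to handle. In the \emph{submodular joint replenishment problem (SJRP)}, the price of an order is a monotone submodular function of the set of items in it. Cheung et al.~\cite{CELS} introduced this model and obtained a factor $O(\log NT)$. In the \emph{inventory routing problem (IRP)}, items are locations, and an order costs the length of a route joining them to a depot. Here Fukunaga et al.~\cite{FNR} obtained a factor $O(\log N)$. Nagarajan and Shi~\cite{NS} reached $O(\log T/\log\log T)$ for both problems when holding costs are polynomial.

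Bosman and Olver~\cite{BO} then obtained $O(\log\log\min(N,T))$ for general holding costs. Abbasi et al.~\cite{ABB} carried their submodular rounding, with essentially the same analysis, over to submodular facility location, where a doubly logarithmic factor is optimal in the value oracle model~\cite{ENN}. Levi et al.~\cite{LPZ} recently gave constant factors for a further class of submodular ordering costs. We reprove the two main theorems of~\cite{BO}; the first was originally proved with a randomized algorithm.

\begin{theorem}\label{thm:irp}
IRP can be approximated within a factor $O(\log\log\min(N,T))$ in deterministic polynomial time.
\end{theorem}

\begin{theorem}\label{thm:sjrp}
SJRP can be approximated within a factor $O(\log\log\min(N,T))$ in deterministic polynomial time.
\end{theorem}

The proofs in~\cite{BO} begin by reducing to ``left-aligned'' time windows, a step we do not need. For IRP, they go on to maintain a fractional family of paths, which are repeatedly sampled, cut at redundant edges and moved between days. Our argument is different. It divides the demands into groups once, samples once, and repairs the sample using a spanning tree of each group. For SJRP we keep their scheme of merging and truncating fractional orders, but a single inequality replaces their main technical lemma and the two cases of their algorithm. Our bound on the time horizon follows their plan, with a prefix sum in place of their sparsification procedure.

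Several other ideas are borrowed. Oversampling by a $\log\log$ factor, and cutting a window at a median of its fractional coverage, both appear in~\cite{BO}. A single round of such oversampling is used to offset a logarithmic repair cost in~\cite{ABB} and, together with a balanced search tree, in the $\varepsilon$-nets of Aronov et al.~\cite{AES}. Attaching missed clients to sampled routes is familiar in vehicle routing (see, e.g.,~\cite{FM}), and charging a vertex for its parent edge goes back to Bird~\cite{Bird}. Threshold rounding of the Lov\'asz extension was used for allocation problems by Chekuri and Ene~\cite{CE}. We select the threshold by the region-growing argument of~\cite{LR,GVY}.

\section{Preliminaries, model and technical overview}\label{sec:prelim}

Intervals of days are written $[a,b]=\{a,\dots,b\}$, and $[T]=[1,T]$. In approximation factors, $\log\log$ is understood to be at least $1$.

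An instance has a set $V$ of $N$ items, days $1,\dots,T$, and a demand $d_{vt}\ge0$ for each item and day. Let $D=\{(v,t):d_{vt}>0\}$. A \emph{schedule} orders a set $S_t\subseteq V$ on each day $t$ and pays $\sum_t f(S_t)$. Each $(v,t)\in D$ must be served from a day $s\le t$ with $v\in S_s$, at a further cost $d_{vt}h^v_{st}\ge0$. As in~\cite{BO}, storing for longer is never cheaper: $h^v_{st}$ is nonincreasing in $s$. The total cost is to be minimized.

In SJRP, $f$ is monotone and submodular, has $f(\emptyset)=0$, and is given by a value oracle. In IRP, the items and a root $r$ are points of a finite metric space (distance zero is allowed), and $f(S)$ is the length of a shortest tree containing $S\cup\{r\}$. Using tours instead changes costs by a factor of at most $2$. In both problems $f$ is monotone and subadditive, so a union of schedules has ordering cost at most the sum of theirs.

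We start from the usual relaxation.
\begin{equation}\label{eq:lp}
\begin{aligned}
\text{minimize}\quad&\sum_{t\in[T]}\sum_{S\subseteq V}f(S)\,y^S_t+\sum_{(v,t)\in D}\sum_{s\le t}d_{vt}h^v_{st}\,x^v_{st}\\
\text{subject to}\quad&\sum_{s\le t}x^v_{st}=1\qquad\forall (v,t)\in D,\\
&x^v_{st}\le\sum_{S\ni v}y^S_s\qquad\forall (v,t)\in D,\ s\le t,\\
&x,y\ge0.
\end{aligned}
\end{equation}
Like~\cite{BO}, we take its solvability from Nagarajan and Shi.\footnote{The method is the ellipsoid algorithm on the dual, and the form of the holding costs plays no role. For each day one must separate the constraints $\pi(S)\le f(S)$, $S\subseteq V$, for a vector $\pi\ge0$. For SJRP this is submodular minimization. For IRP one can use the prize-collecting algorithm of~\cite{GW} with penalties $\pi/2$. It returns a rooted tree, with item set $U$ and length $\ell$, such that $\ell+\pi(V\setminus U)\le 2f(S)+\pi(V\setminus S)$ for all $S$ (see~\cite{CRW}). So either $U$ gives a violated constraint or $\pi/2$ satisfies them all.}

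\begin{theorem}[\cite{NS}]\label{thm:lp}
For SJRP and IRP, a feasible solution of \eqref{eq:lp} with polynomial support, and with value within a constant factor of the optimum, can be computed in deterministic polynomial time.
\end{theorem}

The holding costs are removed by filtering, also as in~\cite{NS}. Let $(x,\bar y)$ be the solution from Theorem~\ref{thm:lp}. For each $(v,t)\in D$, give item $v$ the \emph{window}
\[
\Bigl\{s\le t:\ h^v_{st}\le 2\sum_{s'\le t}h^v_{s't}x^v_{s't}\Bigr\}.
\]
This is an interval, and serving $(v,t)$ from any day in it costs at most twice the fractional holding cost of $(v,t)$. By Markov's inequality it carries at least half of the distribution $(x^v_{st})_{s\le t}$. Hence $y=2\bar y$ satisfies
\begin{equation}\label{eq:cover}
\sum_{t\in F}\sum_{S\ni v}y^S_t\ge1\qquad\text{for every item $v$ and every window $F$ of $v$.}
\end{equation}
Call any $y\ge0$ satisfying \eqref{eq:cover} a \emph{fractional cover}, and let $C=\sum_{t,S}f(S)y^S_t$ be its cost. A \emph{cover} is a schedule that orders every item in each of its windows, and its cost is its ordering cost. To prove both theorems, it suffices to turn a fractional cover into a cover of cost $O(\log\log\min(N,T))\cdot C$.

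The plan is as follows. Section~\ref{sec:reduction} reduces to $T\le N^2$ and arranges the days in a search tree with $H=O(\log T)$ levels. If every subtree is charged the fractional cost of its days, the total is at most $HC$. Each of our roundings spends $O(\log H)\cdot C$ in order to cancel losses of this kind. For IRP (Section~\ref{sec:irp}), every demand receives a fallback edge. These edges have total length $O(H^2)\cdot C$, and after sampling each is needed with probability at most $H^{-2}$. For SJRP (Section~\ref{sec:sjrp}), each subtree buys one set. A drop in the fractional cost pays for this set, apart from an $O(\log H/H)$ fraction of the cost of the subtree.

\section{Reducing to short covering problems}\label{sec:reduction}

This section applies to both problems.

\subsection{Bounding the time horizon}

\begin{theorem}\label{thm:horizon}
Let $N\ge2$, and suppose a fractional cover of cost $C$ is given. In polynomial time, after placing orders of cost at most $3C$, the task of finding a cover can be split into instances with at most $\min(T,N^2)$ days each, which come with fractional covers of total cost at most $6C$.
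\end{theorem}

\begin{proof}
Items with $f(\{v\})=0$ can be ordered every day for free. Divide the others into classes $V_j=\{v:N^j\le f(\{v\})<N^{j+1}\}$, $j\in\mathbb Z$. If $V_j$ is the highest class that meets a set $S$, then the singleton costs of the items in classes below $V_{j-1}$ sum to at most $N\cdot N^{j-1}\le f(S)$. Hence $\sum_i f(S\cap V_i)\le3f(S)$. Intersecting the sets of $y$ with each class therefore gives fractional covers of the classes, with costs $C_j$ that sum to at most $3C$.

Fix a class $V_j$, let $y$ be its fractional cover, and rescale $f$ so that its singleton costs lie between $1$ and $N$. Put $Y_t=\sum_{s\le t}\sum_{S\ne\emptyset}y^S_s$, so that $Y_T\le C_j$. Call day $t$ \emph{marked} if the real interval $(Y_{t-1},Y_t]$ contains an integer, and \emph{full} if it contains a multiple of $N^2$. By \eqref{eq:cover}, every window contains a marked day.

Order all of $V_j$ on every full day. This costs at most $N^2\cdot Y_T/N^2\le C_j$, even if each item is paid for separately. Every window not yet served lies in a maximal run of days that are not full, and such a run has fewer than $N^2$ marked days.

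Each run, with the windows inside it, becomes one instance. Copy the fractional orders of each unmarked day to the nearest marked day of the run on each side, where there is one, and then delete the unmarked days. This at most doubles the cost. It preserves \eqref{eq:cover}, because a window that contains an unmarked day also contains a marked day, and hence one of these nearest ones.
\end{proof}

\subsection{A search tree on the days}

Consider one of the resulting instances, and write again $V$, $T$, $y$ and $C$ for its data. (If $N=1$, add a dummy item before applying Theorem~\ref{thm:horizon}.) We may assume that each item $v$ has a single window $F_v$. Indeed, we can replace an item, in $V$ and in the sets of $y$, by one copy for each of its windows, and evaluate $f$ on the underlying items. This preserves both kinds of cost function, and the bounds below do not depend on the number of items.

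Let $w^t_v=\sum_{S\ni v}y^S_t$ if $t\in F_v$, and $w^t_v=0$ otherwise. For a set $I$ of days, write
\[
w_v(I)=\sum_{t\in I}w^t_v\qquad\text{and}\qquad C(I)=\sum_{t\in I}\sum_S f(S)y^S_t .
\]
Thus $w_v(F_v)\ge1$ for all $v$.

Build a balanced binary search tree on $[T]$ by making a middle day the root and recursing on both sides. It has $H=\lceil\log_2(T+1)\rceil$ levels. The descendants of a day $p$, including $p$ itself, form an interval $B_p$, the \emph{block} of $p$. We use two properties.
\begin{itemize}
\item Every nonempty interval $I$ contains a day $p=\tp(I)$ with $I\subseteq B_p$, namely the first day of $I$ that the recursion selects.
\item Every day lies in at most $H$ blocks, and so
\begin{equation}\label{eq:blocks}
\sum_{p\in[T]}C(B_p)\le HC.
\end{equation}
\end{itemize}
Put $k=\lceil\ln(H+1)\rceil$. By Theorem~\ref{thm:horizon}, $k=O(\log\log\min(N,T))$ in terms of the original instance. So Theorems~\ref{thm:irp} and~\ref{thm:sjrp} follow once we find a cover of cost $O(k)\cdot C$.

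\section{Steiner tree over time}\label{sec:irp}

Let $f$ be the cost function of IRP. We construct a cover, together with its trees, of cost at most $(16k+8)C$. For $U\subseteq V$, let $\mst(U)$ be the length of a minimum spanning tree on $U\cup\{r\}$. Doubling and shortcutting a tree shows that $\mst(U)\le2f(U)$.

\subsection{Grouping the items}

The first lemma is a form of the classical bound on the integrality gap for Steiner trees~\cite{GB}.

\begin{lemma}\label{lem:mst}
If $w_v(I)\ge\frac14$ for all $v\in U$, then $\mst(U)\le8\,C(I)$.
\end{lemma}

\begin{proof}
For each set $S$, doubling and shortcutting gives a path $P_S$ on $(S\cap U)\cup\{r\}$, directed towards its endpoint $r$, of length at most $2f(S)$. For $\rho\ge0$, join the points of $U\cup\{r\}$ that are within distance $\rho$, and let $n(\rho)$ count the components not containing $r$. By Kruskal's algorithm, a minimum spanning tree has exactly $n(\rho)$ edges longer than $\rho$. If $S$ meets one of these components, then $P_S$ leaves it along an edge longer than $\rho$. Each component is met by sets of total weight at least $\frac14$ during $I$, so
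\[
\tfrac14\,n(\rho)\le\sum_{t\in I}\sum_S y^S_t\cdot\bigl|\{\text{edges of $P_S$ longer than $\rho$}\}\bigr|.
\]
Integrating over $\rho$ gives $\frac14\mst(U)\le2\,C(I)$.
\end{proof}

We want groups whose members can be served on one another's days, and whose spanning trees are not too long in total. The next lemma provides both. Write $J_{pq}$ for the interval of days with endpoints $p$ and $q$, in either order.

\begin{lemma}\label{lem:label}
Each item $v$ can be given a label $(p,q)$, with $q\in B_p$, such that
\[
J_{pq}\subseteq F_v,\qquad w_v(J_{pq})\ge\tfrac14,\qquad w_v(B_q)\ge\tfrac14 .
\]
\end{lemma}

\begin{proof}
Let $F_v=[a,b]$ and $p=\tp(F_v)$. One of $w_v([a,p])$ and $w_v([p,b])$ is at least $\frac12$; by symmetry, suppose the latter. Let $m\ge p$ be the first day with $w_v([p,m])\ge\frac14$. Then also $w_v([m,b])\ge\frac14$. Take $q=\tp([m,b])$. All the claims follow from $[p,m]\subseteq[p,q]\subseteq F_v\subseteq B_p$ and $[m,b]\subseteq B_q$.
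\end{proof}

Let $V_{pq}$ be the group of items with label $(p,q)$. Fix a minimum spanning tree on each $V_{pq}\cup\{r\}$, rooted at $r$, and let $\ell_v$ be the length of the edge from $v$ to its parent. Each day $q$ occurs with at most $H$ days $p$, since $q\in B_p$. So Lemma~\ref{lem:mst} and \eqref{eq:blocks} give
\begin{equation}\label{eq:fallback}
\sum_{v\in V}\ell_v=\sum_{(p,q)}\mst(V_{pq})\le H\sum_{q\in[T]}8\,C(B_q)\le8H^2C.
\end{equation}

\subsection{The algorithm}

\begin{enumerate}
\item Sample each pair $(t,S)$ independently with probability $\min(1,8k\,y^S_t)$. For each sampled pair, buy a minimum spanning tree on $S\cup\{r\}$ on day $t$.
\item Go through the tree of each group $V_{pq}$, taking parents before children. If $v$ lies in a set sampled on a day of $J_{pq}$, assign $v$ to one such day. Otherwise $v$ is \emph{missed}: assign it to the day of its parent (or to day $p$ if the parent is $r$), and buy the edge from $v$ to its parent on that day.
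\end{enumerate}

\paragraph{Feasibility.}
By induction down the tree, each $v\in V_{pq}$ is assigned to a day of $J_{pq}$, and the edges bought on that day connect it to $r$. By Lemma~\ref{lem:label}, that day lies in $F_v$.

\paragraph{Cost analysis.}
Step~1 has expected cost at most $8k\cdot2C$. An item $v\in V_{pq}$ is missed with probability at most $\exp(-8k\,w_v(J_{pq}))\le e^{-2k}\le H^{-2}$. So by \eqref{eq:fallback}, step~2 has expected cost at most $8C$.

If the sampling probabilities are denoted by $\sigma_{tS}$, the expected cost is exactly
\[
\sum_{t,S}\sigma_{tS}\mst(S)+\sum_{(p,q)}\ \sum_{v\in V_{pq}}\ell_v\prod_{t\in J_{pq},\,S\ni v}(1-\sigma_{tS}).
\]
This is affine in each $\sigma_{tS}$, so we can round the polynomially many nonzero probabilities to $0$ or $1$, one at a time, without increasing it. The result is a cover of cost at most $(16k+8)C$, found deterministically. This proves Theorem~\ref{thm:irp}.\qed

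\section{Submodular cover over time}\label{sec:sjrp}

Now let $f$ be submodular. We construct a cover of cost at most $6kC$.

\subsection{Preliminaries}

For $z\in\Rnn^V$ and $\theta\ge0$, let $L_\theta(z)=\{v:z_v>\theta\}$, and let $z\wedge\theta$ be the vector with coordinates $\min(z_v,\theta)$. The Lov\'asz extension
\[
\hat f(z)=\int_0^\infty f(L_\eta(z))\,d\eta
\]
is monotone and positively homogeneous, and it agrees with $f$ on indicator vectors. Since $f$ is submodular, $\hat f$ is convex~\cite{Lov}, and therefore subadditive. In particular $\hat f(w^t)\le C(\{t\})$, because $w^t\le\sum_S y^S_t\mathbf 1_S$. Note also that $\hat f(z\wedge\theta)=\int_0^\theta f(L_\eta(z))\,d\eta$.

\begin{lemma}\label{lem:grow}
For every $z\in\Rnn^V$, one can find in polynomial time a threshold $0\le\theta<1$ with
\[
f(L_\theta(z))\le k\Bigl(\hat f(z)-\hat f(z\wedge\theta)+\frac{\hat f(z)}{H}\Bigr).
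\]
\end{lemma}

\begin{proof}
If $\hat f(z)=0$, take $\theta=0$. Otherwise let $g(\theta)>0$ be the expression in large parentheses. It is continuous and piecewise linear with slope $-f(L_\theta(z))$, so
\[
\int_0^1\frac{f(L_\theta(z))}{g(\theta)}\,d\theta=\ln\frac{g(0)}{g(1)}\le\ln\frac{1+1/H}{1/H}\le k .
\]
Hence the integrand is at most $k$ for some $\theta<1$. Between consecutive coordinates of $z$ its numerator is constant and its denominator is nonincreasing, so it suffices to try $0$ and the coordinates of $z$ below $1$.
\end{proof}

\subsection{The algorithm}

Go through the days $p$ of the search tree, taking children before parents, and do the following.
\begin{enumerate}
\item Set $z^p=w^p+\sum_{q\text{ child of }p}(z^q\wedge\theta_q)$.
\item Obtain $\theta_p$ by applying Lemma~\ref{lem:grow} to $z^p$, and let $A_p=L_{\theta_p}(z^p)$.
\item Order $A_p$ on day $p$, on the day just before $B_p$, and on the day just after $B_p$, omitting days outside $[T]$.
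\end{enumerate}
By induction, $z^p\le\sum_{t\in B_p}w^t$.

\paragraph{Feasibility.}
Take an item $v$, and let $p=\tp(F_v)$. Suppose first that $v\in A_q$ for some proper descendant $q$ of $p$. Then $w_v(B_q)\ge z^q_v>0$, so $F_v$ meets $B_q$. The interval $F_v$ also contains $p\notin B_q$. It therefore contains a day adjacent to $B_q$, and $v$ is ordered on that day. Otherwise no truncation below $p$ has changed coordinate $v$. Then $z^p_v=w_v(B_p)\ge1>\theta_p$, and $v$ is ordered on day $p\in F_v$.

\paragraph{Cost analysis.}
Let $a_p=\hat f(z^p)$ and $b_p=\hat f(z^p\wedge\theta_p)$. Since $\hat f$ is monotone and subadditive,
\[
a_p\le C(\{p\})+\sum_{q\text{ child of }p}b_q\qquad\text{and}\qquad a_p\le C(B_p).
\]
Summing the first inequality over $p$ gives $\sum_p(a_p-b_p)\le C$. Summing the second and using \eqref{eq:blocks} gives $\sum_p a_p\le HC$. By Lemma~\ref{lem:grow},
\[
\sum_p f(A_p)\le k\sum_p\Bigl(a_p-b_p+\frac{a_p}{H}\Bigr)\le2kC.
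\]
Each $A_p$ is ordered at most three times, so the cover costs at most $6kC$. The algorithm applies Lemma~\ref{lem:grow} once per day, and so runs in polynomial time. This proves Theorem~\ref{thm:sjrp}.\qed

\end{document}
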